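\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\g{\mathfrak g}
\newcommand\kc{\mathfrak c}
\newcommand\kz{\mathfrak z}
\newcommand\kn{\mathfrak n}
\newcommand\kU{\mathfrak U}
\newcommand\rH{\mathrm H}
\newcommand\hot{\mathbin{\hat\otimes}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ind{Ind}
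\DeclareMathOperator\End{End}
\DeclareMathOperator\sgn{sgn}

\title{Stone--von Neumann theorems for superunitary representations\\ of nilpotent Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Goursac and Michel proved a Stone--von Neumann theorem for the strong superunitary representations of Heisenberg supergroups. We remove the strongness assumption. Every superunitary representation with a non-trivial central character agrees, on a dense subspace, with a multiple of the Schr\"odinger representation. We determine exactly when this identification extends to the smooth vectors and when it extends to the Hilbert superspaces. For irreducible representations the first extension always exists, while in mixed signature the second fails for a continuum of them.

We then prove a Stone--von Neumann theorem for every coadjoint orbit of every nilpotent Lie supergroup, in the class of tempered representations. Each orbit, with no positivity condition, carries exactly four smooth equivalence classes of irreducible tempered superunitary representations, and there are no others.

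\medskip\noindent MSC classes: 22E27, 58C50, 46C20
\end{abstract}

\tableofcontents

\section{Introduction}

The Stone--von Neumann theorem is the first case of Kirillov's correspondence between the coadjoint orbits of a nilpotent Lie group and its irreducible unitary representations \cite{Kir}. For a nilpotent Lie supergroup $G=(G_0,\g)$, each $\lambda\in\g_0^*$ also defines a quadratic form on $\g_1$,
\[
B_\lambda(\xi,\eta):=\lambda([\xi,\eta]).
\]
With the positive definite notion of unitarity of \cite{CCTV}, Salmasian \cite{Sal} showed that an orbit carries a representation only if $B_\lambda$ is semidefinite. The algebraic theory has no such restriction: the graded primitive ideals of the enveloping algebra are indexed by all the orbits \cite{Let,Her}, and the quotients are Clifford--Weyl algebras \cite{BM,Her}.

De Goursac and Michel \cite{GM} overcame the restriction for the Heisenberg supergroups $\rH_{2m|k,\ell}$. Their Hilbert superspaces are graded Krein spaces, and their \textbf{superunitary representations} (SUR) preserve an indefinite inner product. They call a SUR \textbf{strong} if its restriction $\pi_0$ to $G_0$ is unitarizable and if its odd operators extend to the smooth vectors of the subgroup generated by $[\g_1,\g_1]$. Their main result \cite[Theorem 6.1]{GM} says that a strong SUR of $\rH_{2m|k,\ell}$ with central character $\hbar\neq0$ is equivalent to a multiple $\cH_S\hot\cH_R$ of the Schr\"odinger representation $\cH_S$.

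\medskip
We first settle what happens without strongness. Call a SUR \textbf{tempered} if $\|\pi_0(g)v\|$ is polynomially bounded in $g$ for each smooth vector $v$. Call two SUR's \textbf{smoothly equivalent} if their modules of smooth vectors are isometrically isomorphic. For an arbitrary SUR with central character $\hbar\ne0$, Theorem \ref{thm:heis} gives an isometric intertwiner from a dense subspace of some $\cH_S\hot\cH_R$ onto a dense subspace, with the following properties.
\begin{itemize}
\item It extends to a smooth equivalence if and only if the SUR is tempered. Every graded-irreducible SUR with central character $\hbar$ is tempered.
\item It extends to an equivalence if and only if $\pi_0$ is uniformly bounded. Thus this condition alone implies strongness, and the theorem of \cite{GM} is recovered.
\item Uniform boundedness is automatic exactly when $m=0$ or $\cH_S\hot\cH_R$ is definite. If $m,k,\ell>0$, there is a continuum of inequivalent graded-irreducible SUR's with central character $\hbar$.
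\end{itemize}
So the literal statement of \cite{GM} is false for general SUR's, and uniqueness holds at the level of smooth vectors.

In this form the theorem extends to all nilpotent Lie supergroups. To each coadjoint orbit $\cO\subseteq\g_0^*$ we attach a graded-irreducible SUR $\cH_\cO$. Every tempered SUR killed by the annihilator of $\cH_\cO$ is smoothly equivalent to a multiple of $\cH_\cO$ (Theorem \ref{thm:nil}). This yields the tempered superunitary dual (Corollary \ref{cor:dual}). One has to leave the class of strong SUR's to get it: in dimension $2|3$ there is a supergroup whose generic orbits carry no strong SUR (Example \ref{ex:nostrong}). For general $G$ we do not classify the non-tempered SUR's, see Remark \ref{rem:open}.

\medskip
Several ideas come from earlier work. The Gaussian projector is von Neumann's (see \cite{Fol}). The reduction in codimension one is Kirillov's, and its graded versions appear in \cite{Sal,BM,Her}. For ordinary nilpotent groups, the classification of irreducible tempered modules is due to du Cloux \cite{dC}; see also \cite{Lud,BBG}. Our completion of a module into a Hilbert superspace combines the Sobolev norms of globalization theory \cite{BK,All} with a boundedness principle of Krein and Lax \cite{Lax}. A uniqueness theorem for a different class of representations of the commutation relations on Krein spaces, the anti-Fock ones, is given in \cite{AMV}. Tuynman \cite{Tuy1,Tuy2} develops another notion of superunitarity, in which $G_0$ still acts unitarily. His work and \cite{AHW} use orbits with odd parameters, which we do not consider.

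\medskip
The paper is organized as follows. Section 2 collects definitions and basic lemmas. Section 3 treats Heisenberg supergroups. In Section 4 we build the module attached to an orbit and complete it into a SUR. Section 5 proves the theorem for nilpotent supergroups, and Section 6 gives applications.

\subsection*{Notations}
Graded means $\mathbb Z_2$-graded, and $|v|\in\{0,1\}$ is the degree of a homogeneous element. Sesquilinear maps are antilinear on the left. Enveloping algebras $\kU(\g)$ are complex. Completed tensor products are Hilbertian for two Hilbert superspaces and projective otherwise. For a Fr\'echet space $M$, the $M$-valued Schwartz functions form the space $\cS(\R^m,M)=\cS(\R^m)\hot M$.

\section{Preliminaries}

\subsection{Hilbert superspaces}

A \textbf{form} on a graded Fr\'echet space is a continuous homogeneous sesquilinear map $b$ to $\C$. It has degree $\sigma$ if $b(v,w)=0$ unless $|v|+|w|=\sigma$. It is \textbf{superhermitian} if it equals $b^\sharp(v,w):=(-1)^{|v||w|}\overline{b(w,v)}$. A superhermitian form $\langle-,-\rangle$ gives a hermitian form $h$, defined by
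\[
h(v,w)=i^{-|v|}\langle v,w\rangle\ \text{ if }\sigma=0,\qquad h(v,w)=\langle v,w\rangle\ \text{ if }\sigma=1.
\]

A \textbf{Hilbert superspace} of parity $\sigma$ is a graded Hilbertizable space $\cH$, with a superhermitian form of degree $\sigma$, such that each continuous linear functional is $\langle v,-\rangle$ for a unique $v$. This agrees with \cite[Definition 3.2 and Proposition 3.3]{GM}. Indeed, choose a scalar product with $\cH_0\perp\cH_1$ and write $h(v,w)=(v,\Gamma w)$. The condition says that the homogeneous selfadjoint operator $\Gamma$ is invertible, and then $\sgn\Gamma$ is a fundamental symmetry of the Krein space $(\cH,h)$.

We call $\cH$ \textbf{definite} if $\sigma=0$ and $h$ is definite, of either sign, on each of $\cH_0$ and $\cH_1$. As in \cite{GM}, the tensor product of forms of degrees $\sigma$ and $\sigma'$ is
\begin{equation}\label{eq:tensor}
\langle v\otimes r,v'\otimes r'\rangle=(-1)^{\sigma\sigma'+|r||v'|}\langle v,v'\rangle\langle r,r'\rangle .
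\end{equation}

\subsection{Superunitary representations and tempered modules}

Throughout, $G=(G_0,\g)$ is a nilpotent Lie supergroup, viewed as a super Harish-Chandra pair. Thus $\g$ is a finite dimensional real nilpotent Lie superalgebra and $G_0$ is connected and simply connected. We put $\nu(g)=1+\mathrm{dist}(e,g)$ for a left invariant Riemannian metric on $G_0$. This weight is symmetric and submultiplicative, and each of $\nu(g)$ and $1+|\log g|$ is bounded by a polynomial in the other.

A \textbf{module} is a graded Fr\'echet space $V$ with a smooth action of $G_0$ by even operators and an action of $\g$ by continuous operators. The latter extends the derived action and satisfies $g\xi g^{-1}=\Ad_g\xi$. Morphisms are even continuous intertwiners. A form is \textbf{invariant} if
\[
b(\xi v,w)=-(-1)^{|\xi||v|}\,b(v,\xi w)
\]
for homogeneous $\xi\in\g$ and $v,w\in V$. It is then $G_0$-invariant. A non-zero module is \textbf{graded-irreducible} if its only closed graded submodules are $0$ and $V$.

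A \textbf{SUR} is a strongly continuous representation $\pi_0$ of $G_0$, by even bounded operators on a Hilbert superspace $\cH$, with an action of $\g$ that makes the space $\cH^\infty$ of smooth vectors a module with invariant inner product. This is \cite[Definition 4.5]{GM}, since continuity of the odd operators is automatic \cite[Remark 4.6]{GM}. An \textbf{equivalence} of SUR's is an even bounded bijective intertwiner that preserves the inner products.

\begin{definition}
A module is \textbf{tempered} if $g\mapsto q(gv)$ is polynomially bounded for each vector $v$ and each continuous seminorm $q$. A SUR is tempered if $\cH^\infty$ is. A \textbf{smooth equivalence} of SUR's is an isomorphism of their modules of smooth vectors that preserves the inner products.
\end{definition}

By Baire's theorem, in a tempered module each $q$ admits an integer $N$ and a continuous seminorm $q'$ with $q(gv)\le\nu(g)^Nq'(v)$. Since $\Ad$ is polynomial, a SUR is tempered as soon as $\|\pi_0(g)v\|$ is polynomially bounded for each smooth $v$.

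We say that $\pi_0$ is \textbf{bounded} if $\sup_g\|\pi_0(g)\|<\infty$. Averaging with an invariant mean on the amenable group $G_0$ then gives an invariant scalar product which defines the topology and has $\cH_0\perp\cH_1$. A strong SUR has bounded $\pi_0$, and a SUR with bounded $\pi_0$ is tempered.

We write $\pi(f)=\int f(g)\,g\,dg$ and $f^*(g)=\overline{f(g^{-1})}$. If $f\in C_c^r(G_0)$ and $u\in\kU(\g_0)$ has order at most $r$, then $u\pi(f)=\pi(f')$ with $f'\in C_c(G_0)$. The next lemma is standard, cf.\ \cite{Car}.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] For each $r$ there are finitely many $f_j\in C^r_c(G_0)$ and $u_j\in\kU(\g_0)$ such that $v=\sum_j\pi(f_j)u_jv$ in every smooth representation of $G_0$.
\item[(b)] Let $G_0$ act strongly continuously on a Hilbert space $\cH$. Let $D\subseteq\cH^\infty$ be an invariant subspace, with closure $\overline D$ in $\cH$. Then the closure of $D$ in $\cH^\infty$ is $\overline D\cap\cH^\infty$.
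\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cutting off $t_+^{r+1}/(r+1)!$ gives $a,b\in C_c^r(\R)$ with $\delta=a^{(r+2)}+b$. Hence, for $X\in\g_0$,
\[
v=\int a(t)e^{tX}(-X)^{r+2}v\,dt+\int b(t)e^{tX}v\,dt .
\]
Compose these identities for the elements of a Malcev basis. Then move the differential operators to the right by means of $ug=g\Ad_{g^{-1}}u$.

(b) For $f\in C_c^\infty(G_0)$, the map $\pi(f):\cH\to\cH^\infty$ is continuous. It sends $D$, hence $\overline D$, into the closure of $D$ in $\cH^\infty$. Finally, along an approximate identity, $\pi(f)v\to v$ in $\cH^\infty$ for smooth $v$.
\end{proof}

By (b), a SUR is graded-irreducible in the sense of \cite{GM} if and only if the module $\cH^\infty$ is.

\subsection{Multiplicities and Clifford modules}

Fix an integer $n\ge0$. A \textbf{multiplicity space} is a graded Fr\'echet space $R$ with trivial action, purely even if $n$ is odd. We say that a module has \textbf{property $(F_n)$} in the following cases.
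\begin{itemize}
\item For $n$ even: its invariant forms are the multiples of one non-degenerate form.
\item For $n$ odd: the same holds separately in each of the two degrees.
\end{itemize}
The antilinear involution $\sharp$ preserves invariance and degree. So these generators can be chosen superhermitian, and they are then unique up to a real factor.

\begin{lemma}\label{lem:forms}
Let $V$ have property $(F_n)$, let $R$ be a multiplicity space, and let $b$ be an invariant form on $V\hot R$. Equip $V$ with a superhermitian generator, of the same degree as $b$ if $n$ is odd. Then $b$ is the tensor product of this generator with a unique form on $R$, which is superhermitian if $b$ is.
\end{lemma}
\begin{proof}
For homogeneous $r,r'\in R$, the form $(v,v')\mapsto(-1)^{|r||v'|}b(v\otimes r,v'\otimes r')$ is invariant, of degree $\deg b+|r|+|r'|$. It is therefore a multiple of the generator, and the factor defines the form on $R$. The last claim holds because $\sharp$ commutes with the product \eqref{eq:tensor}.
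\end{proof}

The Heisenberg superalgebra $\mathfrak h_{2m|k,\ell}=E\oplus\R Z$ has bracket $[x,y]=\omega(x,y)Z$ for $x,y\in E$. Here $\omega$ is symplectic on $E_0=\R^{2m}$ and symmetric of signature $(k,\ell)$ on $E_1$. Put $n=k+\ell$ and fix $\hbar\in\R^\times$. The quotient $\kU(\mathfrak h_{0|k,\ell})/(Z-i\hbar)$ is a complex Clifford algebra. Let $S$ be a graded simple module over it. It has dimension $2^{\lceil n/2\rceil}$. It is unique up to parity change, and isomorphic to its parity change exactly when $n$ is odd.

\begin{lemma}\label{lem:cliff}
The module $S$ has property $(F_n)$. Every $\rH_{0|k,\ell}$-module with $Z=i\hbar$ is isomorphic to $S\otimes R$ for a multiplicity space $R$. The morphisms $S\to S\otimes R$ are the maps $s\mapsto s\otimes r$ with $r\in R_0$.
\end{lemma}
\begin{proof}
For $n$ even, the Clifford algebra is $\End(S)$. For $n$ odd, the algebra obtained by adjoining the parity operator is $\End(S)$. The last two claims follow, with $R$ the range of an even minimal idempotent that fixes an even vector of $S$.

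On the antidual of $S$, the rule $(\xi\cdot l)(s)=-(-1)^{|s|}l(\xi s)$ for odd $\xi$ satisfies the same Clifford relations. Invariant forms are the morphisms from $S$ to this graded simple module or to its parity change. Schur's lemma now gives $(F_n)$.
\end{proof}

The Schr\"odinger representation of \cite[Section 5]{GM} is $\cH_S=L^2(\R^m)\otimes S$. The factor $L^2(\R^m)$ carries the classical Schr\"odinger representation $U$. The factor $S$ carries a superhermitian generator, whose degree may be prescribed if $n$ is odd.

\section{Stone--von Neumann theorem for Heisenberg supergroups}

Let $\gamma\in L^2(\R^m)$ be the normalized multiple of $e^{-|t|^2/2}$. Let $\cT$ be the span of the functions $Q(t)e^{a\cdot t}\gamma(t)$, with $Q$ a polynomial and $a\in\C^m$. This space is dense in $\cS(\R^m)$, and it is stable under $\rH_{2m}$ and its Lie algebra.

\begin{theorem}\label{thm:heis}
Let $\cH$ be any SUR of $\rH_{2m|k,\ell}$ on which $Z$ acts by $i\hbar$, with $\hbar\in\R^\times$. If $k+\ell$ is odd, give $\cH_S$ the parity of $\cH$. There exist a Hilbert superspace $\cH_R$ and an even intertwiner
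\[
\Phi:\cT\otimes S\otimes\cH_R\longrightarrow\cH^\infty
\]
which preserves the inner products and has dense range. Moreover:
\begin{enumerate}
\item[(i)] $\Phi$ extends to a smooth equivalence from $\cH_S\hot\cH_R$ to $\cH$ if and only if $\cH$ is tempered.
\item[(ii)] $\Phi$ extends to an equivalence if and only if $\pi_0$ is bounded, if and only if $\cH$ is strong.
\item[(iii)] $\cH$ is graded-irreducible if and only if $\dim\cH_R=1$, and it is then tempered.
\item[(iv)] If $m=0$ or $S\otimes\cH_R$ is definite, then $\cH$ is strong. For every other choice of $m$, $S$ and $\cH_R$, there is a continuum of pairwise inequivalent non-strong SUR's that are smoothly equivalent to $\cH_S\hot\cH_R$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}\label{sec:weyl}

Let $V$ be a module of $\rH_{2m}$ with $Z=i\hbar$, and write $W(x)$ for the action of $\exp x$, $x\in\R^{2m}$. We treat two cases at once.
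\begin{itemize}
\item $V=\cH^\infty$ for a SUR, and the test functions $\phi,\psi$ range over $\cT$. Strong continuity gives $\|W(x)\|\le Ce^{C|x|}$, and a similar bound holds in each Sobolev norm of $\cH^\infty$. The coefficients $(U(x)\psi,\phi)$ have Gaussian decay.
\item $V$ is tempered, and $\phi,\psi$ range over $\cS(\R^m)$. The coefficients are Schwartz functions, depending continuously on $\phi$ and $\psi$.
\end{itemize}
In both cases, with $\kappa=(2\pi/|\hbar|)^m$, we get continuous even operators on $V$:
\[
E_{\phi\psi}:=\kappa^{-1}\int_{\R^{2m}}(U(x)\psi,\phi)\,W(x)\,dx .
\]
For $W=U$, Moyal's identity \cite{Fol} says that $E_{\phi\psi}=(\psi,-)\phi$. For any $W$ and any invariant form $b$ we have
\begin{equation}\label{eq:E}
W(y)E_{\phi\psi}=E_{U(y)\phi,\psi},\qquad E_{\phi\psi}E_{\phi'\psi'}=(\psi,\phi')E_{\phi\psi'},\qquad b(E_{\phi\psi}v,w)=b(v,E_{\psi\phi}w).
\end{equation}
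The first and third identities are changes of variable. The second follows by integrating the first and applying Moyal's identity.

Thus $P:=E_{\gamma\gamma}$ is a projector. Put $M:=PV$ and $\Phi(\phi\otimes u):=E_{\phi\gamma}u$ for $u\in M$. By \eqref{eq:E}, $\Phi$ intertwines $U\otimes1$ with $W$. Differentiating in $y$, it also intertwines the derived actions. Furthermore
\begin{equation}\label{eq:iso}
P\Phi(\phi\otimes u)=(\gamma,\phi)u,\qquad b\big(\Phi(\phi\otimes u),\Phi(\psi\otimes u')\big)=(\phi,\psi)\,b(u,u').
\end{equation}

\begin{lemma}\label{lem:weyl}
The range of $\Phi$ is dense in $V$, and $P$ is non-zero on every non-zero $W$-invariant subspace. If $V$ is tempered, $\Phi$ extends to an isomorphism $\cS(\R^m,M)\to V$.
\end{lemma}
\begin{proof}
The Weyl relations give
\begin{equation}\label{eq:fourier}
W(y)PW(-y)v=\kappa^{-1}\int e^{i\hbar\omega(y,x)}(U(x)\gamma,\gamma)\,W(x)v\,dx .
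\end{equation}
Suppose a continuous functional $l$ kills the left side for all $y$. By injectivity of the Fourier transform, it kills the integrand at $x=0$, so $l(v)=0$. The first two claims follow, by the Hahn--Banach theorem.

Let $V$ be tempered. Then $\Phi$ extends continuously to $\cS(\R^m)\hot M$. The function $(U(x)\gamma,\gamma)W(x)v$ is a $V$-valued Schwartz function of $x$, continuously in $v$. Hence so is \eqref{eq:fourier} as a function of $y$, and its integral is $\kappa v$ by Fourier inversion. Applying $W(-y)$, we see that $PW(-y)v$ decreases rapidly. Therefore
\[
\Psi v:=\kappa^{-1}\int U(y)\gamma\otimes PW(-y)v\,dy
\]
defines a continuous map $V\to\cS(\R^m,M)$ with $\Phi\Psi v=v$. By \eqref{eq:iso} and Moyal's identity,
\[
\Psi\Phi(\phi\otimes u)=\kappa^{-1}\int(U(y)\gamma,\phi)\,U(y)\gamma\otimes u\,dy=\phi\otimes u. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weyl}
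Consider the $\rH_{2m}$-modules $\cS(\R^m,M)$, with $M$ a graded Fr\'echet space. Morphisms between them are the pointwise actions of even continuous linear maps. Closed graded submodules are the spaces $\cS(\R^m,M')$ with $M'\subseteq M$ closed and graded. Invariant forms are the integrals $\int b'(f(t),f'(t))\,dt$ with $b'$ a form on $M$.
\end{corollary}
\begin{proof}
Morphisms commute with the operators $E_{\phi\gamma}$. For the second claim apply Lemma \ref{lem:weyl} to the submodule. The third is \eqref{eq:iso}.
\end{proof}

\subsection{Proof of the theorem}

\textbf{Construction of $\Phi$.} Take $V=\cH^\infty$. The integrals $E_{\phi\psi}$ also converge on $\cH$. Differentiating the first identity of \eqref{eq:E} shows that they map $\cH$ continuously into $\cH^\infty$. Hence $M=P\cH$, and $\cH$ and $\cH^\infty$ induce the same topology on $M$. Since $P$ is an even bounded projector, symmetric for the inner product, $M$ is a Hilbert superspace.

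The odd operators are continuous on $\cH^\infty$ and commute with $W(x)$. So they commute with $E_{\phi\psi}$ and restrict to bounded operators on $M$. By Lemmas \ref{lem:cliff} and \ref{lem:forms}, $M\cong S\otimes\cH_R$ with a tensor product form. As $S$ is finite dimensional and non-degenerate, $\cH_R$ is a Hilbert superspace. The map $\Phi$ of Section \ref{sec:weyl} has the required properties, by \eqref{eq:iso} and Lemma \ref{lem:weyl}.

\medskip
\textbf{(i)} The smooth vectors of $\cH_S\hot\cH_R=L^2(\R^m,M)$ form the tempered module $\cS(\R^m,M)$. Apply Lemma \ref{lem:weyl}.

\medskip
\textbf{(ii)} The SUR $L^2(\R^m,M)$ is strong, because it is unitarizable and its odd operators are bounded. A strong SUR has bounded $\pi_0$. Finally, suppose $\pi_0$ is bounded, and apply \eqref{eq:iso} to an invariant scalar product defining the topology of $\cH$. It shows that $\Phi$ is a Hilbert space isometry from a dense subspace of $L^2(\R^m,M)$ onto a dense subspace of $\cH$. Its extension is an equivalence, by continuity.

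\medskip
\textbf{(iii)} Let $F\neq0$ be a closed graded submodule of $\cH^\infty$. It is stable under all $E_{\phi\psi}$, and $PF$ is a non-zero graded Clifford submodule of $M$. If $\dim\cH_R=1$, then $PF=M$, so $F$ contains the range of $\Phi$ and $F=\cH^\infty$. If $\dim\cH_R>1$, choose a homogeneous $r\ne0$ in $\cH_R$. The closure $F$ of $\Phi(\cT\otimes S\otimes r)$ is a proper submodule, since $PF=S\otimes r\neq M$.

Now let $\dim\cH_R=1$. The odd operators and the parity operator generate $\End(M)$. So the algebra they generate on $\cH^\infty$ contains an operator $J$ which restricts to a fundamental symmetry of $M$. This $J$ is continuous on $\cH^\infty$ and commutes with $W$. By \eqref{eq:iso}, on the range of $\Phi$ the quantity $\langle v,Jv\rangle$ is the square of the norm of $L^2(\R^m,M)$. By density, $\|v\|_J:=\langle v,Jv\rangle^{1/2}$ is a continuous $G_0$-invariant seminorm on $\cH^\infty$, and $|\langle w,v\rangle|\le\|w\|_J\|v\|_J$.

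This seminorm is dominated by a Sobolev norm of some order $r$. Take $f_j,u_j$ from Lemma \ref{lem:smooth}(a) for this $r$. For $v,w\in\cH^\infty$ we get
\[
|\langle w,v\rangle|\le\sum_j\|\pi(f_j^*)w\|_J\,\|u_jv\|_J\le C\|w\|\sum_j\|u_jv\|_J .
\]
The inner product identifies $\cH$ with its antidual, so $\|v\|\le C'\sum_j\|u_jv\|_J$. Hence
\[
\|gv\|\le C'\sum_j\|(\Ad_{g^{-1}}u_j)v\|_J,
\]
which is polynomially bounded in $g$.

\medskip
\textbf{(iv)} If $m=0$, then $\pi_0$ is a unitary character. If $M$ is definite, then by \eqref{eq:iso} and density $h$ is semidefinite on $\cH_0$ and on $\cH_1$. These are then Hilbert spaces for $\pm h$, so $\pi_0$ is bounded. In both cases (ii) applies.

Now let $m>0$ and let $M=S\otimes\cH_R$ be non-zero and not definite. There are homogeneous vectors $e,e'\in M$ with $h(e,e)=h(e',e')=0$ and $h(e,e')=1$. Let $M'$ be their orthogonal complement. For $s>0$ and $\rho(t)=1+|t|^2$, set
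\[
\cH^{(s)}:=L^2(\R^m,\rho^{s}dt)\,e\ \oplus\ L^2(\R^m,\rho^{-s}dt)\,e'\ \oplus\ L^2(\R^m,M').
\]
The first two summands are dual to each other, so $\int\langle f(t),f'(t)\rangle dt$ makes $\cH^{(s)}$ a Hilbert superspace. The Schr\"odinger formulas define a strongly continuous representation of $\rH_{2m}$ on it, with smooth vectors $\cS(\R^m,M)$. Let the odd generators act pointwise on this space. We obtain a SUR that is smoothly equivalent to $\cH_S\hot\cH_R$.

The norm of the translation by $a\in\R^m$ is $\sup_t(\rho(t+a)/\rho(t))^{s/2}$, which is comparable to $(1+|a|)^s$. So these SUR's are not strong, and they are pairwise inequivalent. \qed

\subsection{Examples}

\begin{example}
Let $m,k,\ell>0$, and let $Y\neq0$ be an isotropic odd generator. Then $YS$ is a non-zero graded isotropic subspace, so $S$ is not definite. By (iii) and (iv), for each $\hbar\ne0$ there is a continuum of inequivalent graded-irreducible SUR's. Only finitely many classes occur in the strong dual \cite[Theorem 7.3]{GM}.
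\end{example}

\begin{example}\label{ex:exp}
For $m>0$, consider $L^2(\R^m,e^{t_1}dt;S)\oplus L^2(\R^m,e^{-t_1}dt;S)$, where the summands are isotropic and are paired by $\int\langle f,f'\rangle dt$. This is a SUR with $\dim\cH_R=2$. Translations along the first axis multiply norms in each summand by exponentials, so it is not tempered. Thus the last claim of (iii) fails already in multiplicity two.
\end{example}

\section{Schr\"odinger representations of nilpotent supergroups}

We return to a general nilpotent Lie supergroup $G$, and denote by $\kz$ the center of $\g$.

\subsection{Induction in codimension one}

A \textbf{Kirillov triple} $(X,Y,Z)$ consists of a non-zero even $Z\in\kz$ and homogeneous $X,Y\in\g$ of the same degree such that
\[
[X,Y]=Z,\qquad[\g,Y]=\R Z,\qquad[Y,Y]=0 .
\]
The centralizer $\kc$ of $Y$ is a graded ideal containing $[\g,\g]$ and $Y$, and $\g=\R X\oplus\kc$. Let $G'$ be the supergroup with Lie superalgebra $\kc/\R Y$. We regard $G'$-modules as $\kc$-modules on which $Y$ acts by zero.

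\begin{proposition}\label{prop:ind}
There is an equivalence of categories $\Ind$ from the tempered $G'$-modules with $Z=i$ to the tempered $G$-modules with $Z=i$. It has the following properties.
\begin{enumerate}
\item[(a)] It commutes with $-\hot R$ for trivial modules $R$, and it induces a bijection on closed graded submodules.
\item[(b)] It induces a linear bijection on invariant forms, which shifts the degree by $|Y|$.
\item[(c)] For each $u\in\kU(\kc)$ there is $\tilde u\in\kU(\g)$ such that, for all $V'$, $u$ annihilates $V'$ if and only if $\tilde u$ annihilates $\Ind V'$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Even case.} For $c$ in $\exp\kc_0$ or in $\kc$, let $c_t$ be its conjugate by $e^{tX}$. It depends polynomially on $t$. Set $\Ind V':=\cS(\R,V')$, with
\begin{equation}\label{eq:ind}
(e^{sX}f)(t)=f(t+s),\qquad(cf)(t)=c_t\,f(t).
\end{equation}
This is a tempered module, on which $X=d/dt$ and $Y=it$.

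Conversely, let $V$ be a tempered $G$-module with $Z=i$. Apply Lemma \ref{lem:weyl} to the Heisenberg subgroup generated by $X,Y,Z$. It gives $V=\cS(\R,M)$, with $X=d/dt$ and $Y=it$. The subspace $YV=\{f\mid f(0)=0\}$ is closed and stable under $\kc$ and $\exp\kc_0$. Hence evaluation at $0$ makes $M=V/YV$ a tempered $G'$-module. The identity
\[
(cf)(t)=(e^{tX}cf)(0)=(c_te^{tX}f)(0)=c_tf(t)
\]
shows that $V=\Ind M$.

By Corollary \ref{cor:weyl}, morphisms, closed graded submodules and invariant forms of the Heisenberg subgroup are all given pointwise. By \eqref{eq:ind}, such an object is compatible with $\kc$ if and only if the pointwise object is. For forms, one multiplies an argument by a bump function to localize the invariance identity. This proves the equivalence, (a) and (b).

For (c) we use Dixmier's element (cf.\ \cite{Dix}), the finite sum
\[
\tilde u:=\sum_{j\geq0}\frac1{j!}\,(\ad X)^j(u)\,(iY)^j .
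\]
At the point $t$ it acts by $e^{t\ad X}e^{-t\ad X}u=u$.

\textbf{Odd case.} Here $\kc_0=\g_0$. Set $\Ind V':=\kU(\g)\otimes_{\kU(\kc)}V'=V'\oplus XV'$. The group acts by $g(Xv)=Xgv+(\Ad_gX-X)gv$, where $\Ad_gX-X\in\kc$. This is a tempered module. Since $YXv=iv$ for $v\in V'$, we have $\ker Y=Y(\Ind V')=V'$.

Conversely, let $V$ be a tempered $G$-module with $Z=i$. Then $Y^2=0$ and $XY+YX=i$. So $V':=\ker Y$ is a tempered $G'$-module. The natural morphism $\Ind V'\to V$, $v_1+Xv_2\mapsto v_1+Xv_2$, has the continuous inverse given by $v_1=-iYXv$ and $v_2=-iYv$. This proves the equivalence and (a). For (c), take $\tilde u=uY$.

If $b$ is an invariant form on $V$, then $b(V',V')=b(YV,V')=0$. Put $b'(v,w):=b(Xv,w)$ for $v,w\in V'$. Invariance under $X$ and the inclusion $X^2V'\subseteq V'$ give
\begin{equation}\label{eq:oddform}
b(v,w)=b(Xv,Xw)=0,\quad b(Xv,w)=b'(v,w),\quad b(v,Xw)=-(-1)^{|v|}b'(v,w).
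\end{equation}
Now let $b'$ be any form on $V'$, and define $b$ by \eqref{eq:oddform}. For homogeneous $c\in\kc$ we have $cXv=[c,X]v+(-1)^{|c|}Xcv$, with $[c,X]\in\kc$. Substituting, the invariance conditions for $b$ read as follows.
\begin{itemize}
\item Under $c$, on the pairs $(Xv,w)$ and $(v,Xw)$: $b'$ is invariant under $c$.
\item Under $c$, on the pairs $(Xv,Xw)$: $b'$ is invariant under $[c,X]$.
\item Under $X$, on the pairs $(Xv,Xw)$: $b'$ is invariant under $[X,X]$.
\end{itemize}
The remaining conditions hold automatically. So $b$ is invariant if and only if $b'$ is, which proves (b).
\end{proof}

\begin{lemma}\label{lem:struct}
Suppose that $\kz=\R Z$ with $Z$ even, and that $Z$ belongs to no Kirillov triple. Then $\g\cong\mathfrak h_{0|k,\ell}$ with $k\ell=0$.
\end{lemma}
\begin{proof}
Let $\kz_2=\{Y\mid[\g,Y]\subseteq\R Z\}$. Any homogeneous $Y\in\kz_2\setminus\R Z$ with $[Y,Y]=0$ lies in a triple. Hence $\kz_2=\R Z\oplus E$, where $E$ is odd and the bracket is a definite form on $E$. The centralizer $\mathfrak a$ of $\kz_2$ is then an ideal with $\g=E\oplus\mathfrak a$ and $\mathfrak a\cap\kz_2=\R Z$. A non-zero graded ideal of the nilpotent superalgebra $\g/\R Z$ meets its center $\kz_2/\R Z$. Therefore $\mathfrak a=\R Z$.
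\end{proof}

\subsection{The module attached to an orbit}

Let $\cO\subseteq\g_0^*$ be a $G_0$-orbit and let $\lambda\in\cO$, extended by zero on $\g_1$. Let $2p=\dim\cO$. Let $k$ and $\ell$ be the numbers of positive and negative squares of $B_\lambda$, and put $n=k+\ell$ and $d=2^{\lceil n/2\rceil}$. Denote by $\pi_\cO$ Kirillov's irreducible unitary representation of $G_0$, and by $I^0_\cO\subseteq\kU(\g_0)$ the annihilator of $\pi_\cO^\infty$.

We define a module $V_\cO$ by induction on $\dim\g$, starting from $V_\cO=\C$ for $\g=0$. The graded ideal $\kn=\kz\cap\ker\lambda$ depends only on $\cO$.

\begin{enumerate}
\item[(1)] If $\kn\neq0$, pull back the module attached to $\cO$ for $\g/\kn$.
\item[(2)] If $\kn=0$, then $\kz=\R Z$ with $\lambda(Z)=1$. If $Z$ lies in a Kirillov triple, fix one, depending only on $\g$ and $Z$. Put $V_\cO:=\Ind V_{\cO'}$, where
\[
\cO'=\{\mu|_{\kc_0}\mid\mu\in\cO,\ \mu(Y)=0\}.
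\]
\item[(3)] Otherwise Lemma \ref{lem:struct} applies, and we put $V_\cO:=S$, with $\hbar=1$.
\end{enumerate}

In (2), the map $\cO\mapsto\cO'$ is a bijection between the orbits of $G_0$ and of $G'_0$ on which $Z$ takes the value $1$. In the odd case this is clear, since $\cO'=\cO$. There $\kc_1$ is the $B_\lambda$-orthogonal of the isotropic vector $Y$, so $(k,\ell)$ drops by $(1,1)$. In the even case, $e^{tX}$ translates $\mu(Y)$ and $\exp\kc_0$ preserves it, while $e^{sY}$ translates $\mu(X)$ and fixes $\mu|_{\kc_0}$. This gives the bijection, with $\dim\cO'=\dim\cO-2$. Also $\kc_1=\g_1$, so $(k,\ell)$ is unchanged.

The center acts on $V_\cO$ by $i\lambda$. Let $I_\cO\subseteq\kU(\g)$ be the annihilator of $V_\cO$.

\begin{proposition}\label{prop:orbit}
\begin{enumerate}
\item[(a)] The module $V_\cO$ is tempered and graded-irreducible, and has property $(F_n)$. As a graded Fr\'echet space it is $\cS(\R^p)\otimes\C^d$, for some grading of $\C^d$. It has a filtration by closed $G_0$-invariant subspaces, with $d$ successive quotients, all isomorphic to $\pi_\cO^\infty$.
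\item[(b)] Every tempered module annihilated by $I_\cO$ is isomorphic to $V_\cO\hot R$ for a multiplicity space $R$. The morphisms $V_\cO\to V_\cO\hot R$ are the maps $v\mapsto v\otimes r$ with $r\in R_0$.
\item[(c)] Every graded-irreducible tempered module is annihilated by $I_\cO$ for exactly one orbit $\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
We argue by induction on $\dim\g$. For (a) and (b), case (1) is immediate because $\kn\subseteq I_\cO$, and case (3) is Lemma \ref{lem:cliff}. Consider case (2).

(a) Irreducibility and the count of invariant forms follow from Proposition \ref{prop:ind}. A non-zero invariant form is non-degenerate, since its kernels are closed graded submodules.

In the odd case, $V_{\cO'}$ and $V_\cO/V_{\cO'}$ are isomorphic as ungraded representations of $G_0$, which gives the filtration. In the even case, apply the exact functor $\cS(\R,-)$ to the filtration of $V_{\cO'}$. It remains to see that $\cS(\R,\pi_{\cO'}^\infty)=\pi_\cO^\infty$. In the coordinates of a weak Malcev basis through a polarization, the smooth vectors of Kirillov's representation are the Schwartz functions \cite[Corollary 4.1.2]{CG}. Take $\lambda$ with $\lambda(Y)=0$, a polarization inside $\kc_0$, and a basis that passes through $\kc_0$ and ends with $X$. This gives the equality.

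(b) Let $V$ be tempered and annihilated by $I_\cO$. Then $Z=i$ on $V$, so $V=\Ind V'$. By Proposition \ref{prop:ind}(c), $I_{\cO'}$ annihilates $V'$. Hence $V'\cong V_{\cO'}\hot R$ and $V\cong V_\cO\hot R$. The claim on morphisms is transported by the equivalence. This also shows that $I_\cO$ annihilates $\Ind V'$ if and only if $I_{\cO'}$ annihilates $V'$.

(c) Let $V$ be tempered and graded-irreducible. We first show that $\kz$ acts by $i\chi$ for an even real linear form $\chi$. An odd central element has square zero. Its kernel is a non-zero closed graded submodule, so it acts by zero.

Let $Z\in\kz$ be even. For $f(s)=\int\hat f(t)e^{its}dt$ in $\cS(\R)$, set $T_f=\int\hat f(t)e^{tZ}dt$. These are endomorphisms of $V$, and $T_{ff'}=T_fT_{f'}$. A non-zero endomorphism of $V$ is injective. So the support of the distribution $f\mapsto T_f$ cannot contain two points, and it lies in $\{\hbar\}$ for some $\hbar\in\R$.

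Choose a continuous functional $l\ne0$. The functions $t\mapsto l(e^{tZ}v)$ are $O(|t|^N)$, with $N$ independent of $v$, and their Fourier transforms are supported at $\hbar$. Each is therefore $e^{i\hbar t}$ times a polynomial of degree at most $N$. Thus $l\circ(Z-i\hbar)^{N+1}=0$, and $Z-i\hbar$ cannot have dense range. By irreducibility $Z=i\hbar$.

If $I_\cO$ annihilates $V$, then $\lambda|_\kz=\chi$. So $\chi$ determines which of the cases (1)--(3) applies, as well as $\kn$ and the triple. In case (1), $V$ descends to $\g/\kn$. In case (2), $V=\Ind V'$ with $V'$ graded-irreducible. In both cases we conclude by induction, using the end of the proof of (b). In case (3) there is only one orbit with $\lambda|_\kz=\chi$, and Lemma \ref{lem:cliff} applies.
\end{proof}

The filtration in (a) gives
\begin{equation}\label{eq:nilp}
(I^0_\cO)^d\subseteq I_\cO\cap\kU(\g_0)\subseteq I_\cO^0 .
\end{equation}
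The ideal $I^0_\cO$ is prime and determines $\cO$ \cite{Dix}. So, by (b) and (c), $V_\cO$ is independent of the chosen triples, up to isomorphism and parity change.

\subsection{Completion into a Hilbert superspace}

In general $G_0$ does not act boundedly on $L^2(\R^p)\otimes\C^d$, because the operators \eqref{eq:ind} involve unipotent matrices that depend polynomially on $t$. We need another norm.

\begin{proposition}\label{prop:complete}
Equip $V=V_\cO$ with a non-zero invariant superhermitian form. There is a SUR $\cH_\cO$ whose module of smooth vectors is $V$, with this form, and whose operator norms $\|\pi_0(g)\|$ are polynomially bounded.
\end{proposition}
\begin{proof}
\textbf{1.} We construct a continuous Hilbertian norm $q$ on $V$, with $V_0\perp V_1$, such that
\begin{equation}\label{eq:q}
|\langle v,w\rangle|\le Cq(v)q(w),\qquad q(gv)\le C\nu(g)^Nq(v),\qquad q(\xi v)\le\sum_jq(u_{\xi,j}v).
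\end{equation}
The last inequality is required for each $\xi\in\g_1$, with finitely many $u_{\xi,j}\in\kU(\g_0)$.

Start from a continuous Hilbertian norm $q_0$ that dominates the form and has $V_0\perp V_1$. For $N_1$ large,
\[
q_1(v)^2:=\int_{G_0}q_0(gv)^2\,\nu(g)^{-2N_1}dg
\]
defines a continuous norm, and $q_1(gv)\le\nu(g)^{N_1}q_1(v)$. Lemma \ref{lem:smooth}(a) and the Cauchy--Schwarz inequality give $q_0(v)\le C\sum_jq_1(u_jv)$.

Let $F\subseteq\kU(\g)$ be a term of the standard filtration, so large that $u_j\in F$ and $\kU(\g)=F\,\kU(\g_0)$. Put $q(v)^2=\sum_aq_1(w_av)^2$, where $(w_a)$ is a homogeneous basis of $F$. The three inequalities follow respectively from $u_j\in F$, from the polynomial action of $\Ad$ on $F$, and from $w_a\xi\in F\,\kU(\g_0)$.

\textbf{2.} Let $K$ be the completion of $(V,q)$. On $K$ we have $h(v,w)=(v,\Gamma w)_K$, with $\Gamma$ bounded, selfadjoint and homogeneous. Let $\cH$ be the Hausdorff completion of $K$ for $\|v\|^2=(v,|\Gamma|v)_K$. It is graded because $|\Gamma|$ is even. The operator $\sgn\Gamma$ induces a unitary involution of $\cH$, and $h(v,w)=(v,\sgn\Gamma\,w)_\cH$. So $\cH$ is a Hilbert superspace. The map $V\to\cH$ is continuous with dense range, and it is injective because the form is non-degenerate.

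Let $T,T'$ be bounded on $K$, with $h(Tv,w)=h(v,T'w)$. Then $\Gamma T=T'^*\Gamma$, and so
\[
(T^*|\Gamma|T)^2\le\|T\|_K^2\,T^*\Gamma^2T\le\|T\|_K^2\|T'\|_K^2\,\Gamma^2 .
\]
The square root is operator monotone. Hence $T$ induces a bounded operator on $\cH$, with
\begin{equation}\label{eq:heinz}
\|T\|_\cH^2\le\|T\|_K\|T'\|_K .
\end{equation}
Taking $T=g$ and $T'=g^{-1}$, we get a strongly continuous representation of $G_0$ on $\cH$ with polynomial growth. By Lemma \ref{lem:smooth}(b), $V$ is dense in $\cH^\infty$.

\textbf{3.} We extend the odd operators to $\cH^\infty$. By \eqref{eq:q}, there is $r$ such that $\xi\pi(f)$ is $q$-bounded for all $\xi\in\g_1$ and $f\in C^r_c(G_0)$. On $V$, the $h$-adjoint of $\xi\pi(f)$ is $\pi(f^*)\xi D$, where $D$ is a scalar on each of $V_0$ and $V_1$. Write $\Ad_g\xi=\sum_ac_a(g)\xi_a$ in a basis of $\g_1$. Then $\pi(f^*)\xi=\sum_a\xi_a\pi(c_af^*)$ is also $q$-bounded. By \eqref{eq:heinz}, $\xi\pi(f)$ is bounded on $\cH$.

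Lemma \ref{lem:smooth}(a), applied with this $r$, now gives $\|\xi v\|\le C\sum_j\|u_jv\|$ on $V$. Since $\kU(\g_0)\g_1\subseteq\g_1\kU(\g_0)$, the operator $\xi$ is continuous for the topology of $\cH^\infty$. It therefore extends to $\cH^\infty$, and all identities persist by density. Thus $\cH$ is a tempered SUR annihilated by $I_\cO$.

\textbf{4.} By Proposition \ref{prop:orbit}(b), $\cH^\infty\cong V\hot R$, and the inclusion $V\to\cH^\infty$ takes the form $v\mapsto v\otimes r$. Its range is dense, so $R=\C r$ and $\cH^\infty=V$.
\end{proof}

\section{Stone--von Neumann theorem for nilpotent supergroups}

We call the SUR of Proposition \ref{prop:complete} a \textbf{Schr\"odinger representation} of the orbit $\cO$. It is graded-irreducible, and its parity may be prescribed if $n$ is odd.

\begin{theorem}\label{thm:nil}
Let $G$ be a nilpotent Lie supergroup and let $\cO\subseteq\g_0^*$ be any coadjoint orbit.
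\begin{enumerate}
\item[(i)] Let $\cH$ be a tempered SUR whose smooth vectors are annihilated by $I_\cO$. If $n$ is odd, give $\cH_\cO$ the parity of $\cH$. Then $\cH$ is smoothly equivalent to $\cH_\cO\hot\cH_R$, for a Hilbert superspace $\cH_R$ with trivial action.
\item[(ii)] A non-zero SUR annihilated by $I_\cO$ with bounded $\pi_0$ exists if and only if $I^0_\cO\subseteq I_\cO$. In that case $\cH_\cO$ can be chosen unitarizable over $G_0$. With this choice, if $\cH$ has bounded $\pi_0$, every smooth equivalence as in (i) extends to an equivalence.
\end{enumerate}
\end{theorem}

For a Heisenberg supergroup and $\lambda(Z)=\hbar\ne0$, the quotient $\kU(\g)/(Z-i\hbar)$ is a graded simple Clifford--Weyl algebra. So $I_\cO=(Z-i\hbar)$, and the hypothesis of (i) is the usual one on the central character.

\begin{proof}
\textbf{(i)} Write $V=V_\cO$. By Proposition \ref{prop:orbit} and Lemma \ref{lem:forms}, $\cH^\infty\cong V\hot R$ with a tensor product form. We must show that $R$ is a Hilbert superspace.

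For $\psi\in V$, define $C_\psi:V\hot R\to R$ by $v\otimes r\mapsto\langle\psi,v\rangle r$. For $f\in C_c^\infty(G_0)$ we have $C_{\pi(f^*)\psi}=C_\psi\circ\pi(f)$, and $\pi(f):\cH\to\cH^\infty$ is continuous. So $C_\psi$ extends continuously to $\cH$ when $\psi$ is a G\aa rding vector. Such vectors are dense in $V$, so we can choose two homogeneous ones with $\langle\psi,\phi\rangle=1$. Then $r\mapsto\phi\otimes r$ is a continuous map $R\to\cH$ with continuous left inverse $C_\psi$. It is therefore a closed embedding, and $R$ is Hilbertizable.

By \eqref{eq:tensor} and continuity, for homogeneous $w\in\cH$ we have
\[
\langle w,\phi\otimes r\rangle=\pm\langle C_\phi w,r\rangle ,
\]
where the sign depends only on $|w|$. In particular the form on $R$ is non-degenerate. Let $l$ be a continuous functional on $R$, and write $l\circ C_\psi=\langle w_0+w_1,-\rangle$ with $w_j\in\cH_j$. Then $l=\langle\pm C_\phi w_0\pm C_\phi w_1,-\rangle$. So $\cH_R:=R$ is a Hilbert superspace.

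By Lemma \ref{lem:smooth}(b), $V\otimes\cH_R$ is dense in the smooth vectors of $\cH_\cO\hot\cH_R$. Since $V$ is nuclear, the induced topology is the projective one. These smooth vectors thus form the module $V\hot\cH_R$. This proves (i), and shows that $\cH_\cO\hot\cH_R$ is a SUR.

\medskip
\textbf{(ii)} Let $\cH\ne0$ be annihilated by $I_\cO$, with bounded $\pi_0$, and fix an invariant scalar product on it. Let $u\in I^0_\cO$, with formal adjoint $u^*$. By \eqref{eq:nilp}, $u^*u$ acts on $\cH^\infty$ as a nilpotent symmetric operator. It therefore acts by zero, and so does $u$. By (i), $u\in I_\cO$.

Conversely, assume $I_\cO^0\subseteq I_\cO$. For the purely even supergroup $G_0$, the module attached to $\cO$ is $\pi_\cO^\infty$. So Proposition \ref{prop:orbit}(b) gives $V\cong\pi_\cO^\infty\hot F$ as a $G_0$-module, with $F$ graded. By the filtration in Proposition \ref{prop:orbit}(a), the $G_0$-intertwiners $\pi_\cO^\infty\to V$ form a space of dimension at most $d$. Hence $F$ is finite dimensional. By Lemma \ref{lem:forms}, the form on $V$ is the product of the scalar product of $\pi_\cO$ with a non-degenerate form on $F$. We can therefore take $\cH_\cO=\pi_\cO\otimes F$, which is unitarizable over $G_0$ and has smooth vectors $V$.

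Finally, let $\cH$ have bounded $\pi_0$. A smooth equivalence identifies $\cH^\infty$ with $\pi_\cO^\infty\hot(F\otimes\cH_R)$. By Lemma \ref{lem:forms}, an invariant scalar product of $\cH$ is the product of that of $\pi_\cO$ with a scalar product on $F\otimes\cH_R$. The embedding argument of (i), applied to $G_0$, shows that the latter defines the topology of $F\otimes\cH_R$. So the identification extends to a topological isomorphism $\cH_\cO\hot\cH_R\to\cH$, which is an equivalence.
\end{proof}

\section{Applications}

\subsection{Tempered superunitary dual}

The \textbf{tempered superunitary dual} of $G$ is the set of smooth equivalence classes of graded-irreducible tempered SUR's.

\begin{corollary}\label{cor:dual}
Let $G$ be a nilpotent Lie supergroup. Each graded-irreducible tempered SUR is annihilated by exactly one ideal $I_\cO$, and its even intertwiners are scalars. The resulting map from the tempered superunitary dual to $\g_0^*/G_0$ is onto, and each fiber has exactly four elements. Each class contains at most one equivalence class of strong SUR's, and it contains none unless $I^0_\cO\subseteq I_\cO$.
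\end{corollary}
\begin{proof}
By Proposition \ref{prop:orbit}, the module of smooth vectors is $V_\cO$ or its parity change, for a unique $\cO$, and its endomorphisms are scalars. An automorphism therefore multiplies an invariant form by a positive number.

If $n$ is even, the two modules are not isomorphic, by Proposition \ref{prop:orbit}(b). By $(F_n)$, each carries two non-zero invariant superhermitian forms up to a positive factor. If $n$ is odd, the two modules are isomorphic, and there are two such forms in each degree. In both cases there are four classes. All of them are realized by SUR's, by Proposition \ref{prop:complete} and tensoring with one-dimensional Hilbert superspaces. The last claim follows from Theorem \ref{thm:nil}(ii).
\end{proof}

The representations classified in \cite{Sal} and in \cite[Theorem 7.3]{GM} are unitarizable over $G_0$, hence tempered. They form part of this dual.

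\subsection{Orbits without strong representations}

\begin{example}\label{ex:nostrong}
Let $A\in\mathfrak{so}(2,1)$ be non-zero and nilpotent. The superalgebra $\g=\R A\ltimes\mathfrak h_{0|2,1}$ is nilpotent of dimension $2|3$. Its even part is Abelian, so the orbits are points. Let $\lambda(Z)\ne0$ and $\cO=\{\lambda\}$. Then $A-i\lambda(A)\in I^0_\cO$.

If this element annihilated $V_\cO$, so would $[[A,\xi],\eta]=\omega(A\xi,\eta)Z$ for all odd $\xi,\eta$. This is false. Hence every graded-irreducible strong SUR of this supergroup is trivial on $Z$, although each point of $\g_0^*$ carries four classes of tempered SUR's.
\end{example}

\begin{remark}\label{rem:open}
Temperedness cannot be dropped from Theorem \ref{thm:nil}(i), by Example \ref{ex:exp}. For graded-irreducible SUR's, we have proved that it is automatic in the Heisenberg case with a non-trivial central character. We do not know whether it is automatic in general.

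Already for $G=\R$, a bounded selfadjoint operator $T$ on an infinite dimensional Krein space, with no non-trivial closed invariant subspace, would give an irreducible SUR $e^{itT}$ attached to no orbit. The invariant subspace problem on Hilbert space has recently been answered in the negative (see \cite{Tao}), but we know of no counterexample that is selfadjoint for a Krein structure.
\end{remark}

\end{document}
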